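\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\area}{\mathrm{area}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\tbl}{\mathcal{T}}

\title{How Far Does Treewidth Help in Interval Completion?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
An interval completion of a graph is an interval supergraph on the same vertices. Minimizing its number of edges is the \emph{profile} problem, and minimizing its clique number is the \emph{pathwidth} problem. We classify both with treewidth as the parameter. Profile has been known to be polynomial on trees since the early 1990s. We compute it in time $n^{O(k^2)}$ on all graphs of treewidth $k$, and show that it is W[1]-hard even when parameterized by treedepth. Pathwidth is polynomial for every fixed treewidth by a theorem of Bodlaender and Kloks. We show that it is W[1]-hard parameterized by treewidth, and that it has no $f(k)n^{o(k)}$ algorithm under the Exponential Time Hypothesis.
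\end{abstract}

\section{Introduction}
Dynamic programming over a tree decomposition succeeds when a partial solution interacts with the rest of the graph only through a bag. Layout problems lack this property. Two parts of a graph that are separated by a few vertices can be interleaved on a line in many ways, and the cost of each part depends on the interleaving. We determine what treewidth can do for two classical problems of this kind.

The \emph{profile} of a graph is the least number of edges in an interval completion. Computing it is the NP-complete problem Interval Graph Completion \cite[GT35]{GJ}. It is equivalent to minimizing the envelope of a sparse symmetric matrix \cite{Bil}, and it also appears as SumCut \cite{DPS} and as the cost of searching a graph \cite{FG}. It is polynomial on trees \cite{DGPT,KC}. To our knowledge, it has been open since those papers whether this extends to bounded treewidth, or even to series-parallel graphs. The \emph{pathwidth} is one less than the least clique number of an interval completion \cite{Bod}. Bodlaender and Kloks \cite{BK} compute it in polynomial time on graphs of treewidth $k$, with an exponent that grows with $k$. Whether this growth is necessary has, to our knowledge, also remained open.

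\emph{Our results:} For graphs with $n$ vertices and treewidth $k\ge1$, we show that
\begin{enumerate}
\item an interval completion with the fewest edges can be found in time $n^{O(k^2)}$, and every such completion has clique number $O(k\log n)$,
\item pathwidth is W[1]-hard parameterized by $k$, and has no $f(k)n^{o(k)}$ algorithm under the Exponential Time Hypothesis (ETH), and
\item profile is W[1]-hard parameterized by treedepth, hence also by $k$, and is NP-hard on a class of bounded clique-width.
\end{enumerate}
Our approach has parallels in Praveen's study of modal satisfiability \cite{Pra}. There, treewidth gives an algorithm once it is paired with a depth parameter. It fails in transitive models, because a chain of worlds can maintain counters that are tied to the rest of the formula by only a few variables. This suggests that layout problems may be hard for a similar reason. Our analogue of the depth parameter is the clique number of the completion, which turns out to be logarithmic. To exploit this we need a single-exponential dependence on it, so an explicit dynamic program takes the place of Courcelle's theorem. In our reductions the line is the chain, the number of open intervals is the counter, and a small clique is the only link between the objects being counted.

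\emph{Related work:} Interval completion is fixed-parameter tractable in the number of added edges \cite{VHPT} and, for connected graphs, in the excess of the profile over $n-1$ \cite{GSY}. Bonnet \cite{Bon} proves that profile is hard to approximate. Dereniowski and Sta\'nski \cite{DS} construct completions that approximate profile and pathwidth together, whereas our clique bound concerns exact optima. Groenland et al.\ \cite{GJNW} approximate pathwidth within $O(k\sqrt{\log k})$ in polynomial time. Few natural problems are known to be fixed-parameter tractable by pathwidth and W[1]-hard by treewidth \cite{BKLMO}. Our second result shows that pathwidth itself is one.

Several of our tools have earlier sources. Lemma~\ref{lem:descent} is the uncrossing argument used for linked decompositions \cite{BD}. Improving a decomposition along a balanced separator, as in Lemma~\ref{lem:halve}, is in the spirit of \cite{Kor}. Lemma~\ref{lem:merge} is the classical rule for scheduling chains of jobs \cite{Sid}. It plays the role of typical sequences in \cite{BK} and of dealternation in \cite{BP}. Arms nested on both sides of a centre appear in hardness proofs for weighted trees \cite{MS,MT}.

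\section{Preliminaries}
Graphs are finite and simple, logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We follow \cite{CFK} for parameterized complexity and tree decompositions. Treewidth is smaller than treedepth. We write $\theta(G)$ for the least clique number of an interval completion of $G$, that is, the pathwidth plus one.

Intervals are closed. Pairwise intersecting intervals have a common point (the Helly property). Every interval graph has a model in which all endpoints are distinct.

A \emph{nice} tree decomposition is rooted and has empty bags at the root and the leaves. Each non-leaf node introduces a vertex, forgets a vertex, or joins two children with the same bag. If $G=(V,E)$ has treewidth $k\ge1$, one of width $k$ with $O(kn)$ nodes can be found in time $n^{O(k)}$ \cite{ACP,CFK}. For a node $x$, let $S_x$ be its bag, $U_x$ the set of vertices forgotten at or below $x$, and $O_x=V\setminus(S_x\cup U_x)$. No edge joins $U_x$ to $O_x$. At a join node, $U_x$ is the disjoint union of the sets of the two children, and no edge joins these two sets.

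\section{Profile on graphs of bounded treewidth}
In this section we fix $G=(V,E)$ with $n$ vertices and a nice tree decomposition of width $k$, and put $\kappa=k+1$. We describe a completion by the order of its endpoints.

Consider the cycle $abcd$ and the sequence $a^+b^+c^+b^-d^+a^-c^-d^-$, where $v^+$ opens the interval of $v$ and $v^-$ closes it. This describes the completion that adds the edge $ac$. The numbers of open intervals after the successive letters are $1,2,3,2,3,2,1,0$. Their sum is $14$, which is the number of vertices plus twice the number of edges of the completion.

\begin{definition}
A \emph{word on} $Z\subseteq V$ is an ordering of the letters $v^+,v^-$ with $v\in Z$ in which $u^+$ precedes $v^-$ whenever $u,v\in Z$ are equal or adjacent. For a set or sequence $\alpha$ of letters, $\delta(\alpha)$ is the number of opening letters minus the number of closing letters. The \emph{height} $h(t)$ of the $t$-th letter of a sequence is the value of $\delta$ on the first $t$ letters, and $h(0)=0$. The \emph{area} of the sequence is $\sum_t h(t)$. A word on $V$ of least area is \emph{optimal}.
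\end{definition}

For $Z\subseteq V$, let $w|_Z$ be the subsequence of $w$ formed by the letters of $Z$, and let $h_Z(t)$ be the contribution of these letters to $h(t)$.

The area of a word on $V$ is the sum over $v$ of the distance from $v^+$ to $v^-$. Two intersecting intervals, whether nested or crossing, give exactly two cases of an endpoint of one lying inside the other. So the area is $n+2e$, where $e$ is the number of edges of the completion. Optimal words therefore describe exactly the completions with the fewest edges. The largest height is the clique number.

\subsection{The height of optimal words}
Fix an optimal word $w$. A \emph{split} is a partition $(A,X,B)$ of $V$ with $|X|\le\kappa$ and no edge between $A$ and $B$. We first show that one side of a split cannot descend far unless the whole word descends.

\begin{lemma}\label{lem:descent}
Let $(A,X,B)$ be a split and $s\le t$. If the minimum of $h$ on $[s,t]$ is attained at $s$, then $h_A(t)\ge h_A(s)-\kappa$. If it is attained at $t$, then $h_A(s)\ge h_A(t)-\kappa$. The same holds for $B$.
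\end{lemma}
\begin{proof}
Let $\alpha$ be the factor at positions $s+1,\dots,t$, and suppose the minimum is attained at $s$. Call a set of letters of $\alpha$ \emph{closed} if it contains every letter of $\alpha$ that is required to precede one of its members. Prefixes of $\alpha$ are closed, and so are unions and intersections of closed sets. Choose a closed set $Z$ with $\delta(Z)$ least. For every prefix $P$,
\[
\delta(P\cap Z)+\delta(P\cup Z)=\delta(P)+\delta(Z).
\]
Both terms on the left are at least $\delta(Z)$, so both are at most $\delta(P)$.

Move $Z$ to the front of $\alpha$, keeping the order inside $Z$ and inside its complement. The result is a word. The last letter of $P$ now has height $h(s)+\delta(P\cap Z)$ or $h(s)+\delta(P\cup Z)$, so no letter gets higher. If $\delta(Z)<0$, the last letter of $Z$ drops below $h(s)$ and the area decreases. Hence every closed set has $\delta\ge0$.

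The letters of $A$ in $\alpha$, together with the opening letters of $X$ in $\alpha$, form a closed set. This gives $h_A(t)-h_A(s)+\kappa\ge0$. The second claim follows by reversing $w$ and exchanging opening and closing letters, which preserves optimality.\qed
\end{proof}

An \emph{excursion at level} $\lambda$ is an interval $[a,b]$ of positions with $h(a)=h(b)=\lambda$ and $h\ge\lambda$ throughout.

\begin{lemma}\label{lem:halve}
If an excursion $[a',b']$ at level $\lambda+14\kappa$ lies inside an excursion $[a,b]$ at level $\lambda$, then $b'-a'\le(b-a)/2$.
\end{lemma}
\begin{proof}
Put $\mu(Z)=h_Z(a')-h_Z(a)$. This function is additive, it has absolute value at most $1$ on single vertices, and $\mu(V)=14\kappa$. Let $x$ be a lowest node with $\mu(U_x)\ge4\kappa$. It is a forget node or a join node, and its children have values below $4\kappa$. So $\mu(U_x)\le8\kappa$. The split $(A,X,B)=(O_x,S_x,U_x)$ thus has $\mu(B)\ge4\kappa$ and $\mu(A)\ge5\kappa$.

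Define $g_B(t)=h_B(t)-h_B(a)$ and $g_A(t)=h_A(t)-h_A(b)$. Lemma~\ref{lem:descent}, applied to $[a,t]$ and to $[t,b]$, gives
\begin{equation}\label{eq:outer}
g_A(t),\ g_B(t)\ \ge\ -\kappa\qquad(a\le t\le b).
\end{equation}
In particular $g_A(a')=g_A(a)+\mu(A)\ge4\kappa$. Also $g_B(a')=\mu(B)\ge4\kappa$. The same lemma applied to $[a',t]$ gives
\begin{equation}\label{eq:inner}
g_A(t),\ g_B(t)\ \ge\ 3\kappa\qquad(a'\le t\le b').
\end{equation}

Rearrange positions $a+1,\dots,b$ into four groups, each in its old order: the opening letters of $X$, the letters of $A$, the letters of $B$, and the closing letters of $X$. The result is a word, since no edge joins $A$ to $B$.

Consider the letter that was at position $t$. The contribution of $X$ to any height lies between $0$ and $\kappa$. So a letter of $A$ rises by at most $\kappa-g_B(t)$, and a letter of $B$ by at most $\kappa-g_A(t)$. A letter of $X$ has new height at most $\lambda+\kappa$. By \eqref{eq:inner}, each of the $b'-a'$ letters with $a'<t\le b'$ drops by at least $2\kappa$. By \eqref{eq:outer}, each of the other rearranged letters rises by at most $2\kappa$. Optimality forces $b'-a'\le(b-a)-(b'-a')$.\qed
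\end{proof}

\begin{theorem}\label{thm:height}
Every interval completion of $G$ with the fewest edges has clique number at most $H=14\kappa(\lfloor\log n\rfloor+1)$.
\end{theorem}
\begin{proof}
Suppose $h(t)>14\kappa j$ for an integer $j\ge0$. For $i=0,\dots,j$, the maximal interval around $t$ on which $h\ge14\kappa i$ is an excursion at level $14\kappa i$. The first has length $2n$ and the last has length at least $2$. Lemma~\ref{lem:halve} gives $j\le\log n$.\qed
\end{proof}

\subsection{Merging and pruning}
Let $\alpha$ be a sequence of letters. Take the lower convex hull of its points $(t,h(t))$, $0\le t\le|\alpha|$, and cut $\alpha$ at the corners of the hull. We call the resulting factors its \emph{blocks}. The \emph{slope} of a block $\varphi$ is $\delta(\varphi)/|\varphi|$. Slopes increase strictly along $\alpha$. A \emph{shuffle} of several sequences is an interleaving that keeps the order of each.

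\begin{lemma}\label{lem:merge}
Sorting the blocks of $\alpha_1,\dots,\alpha_r$ by nondecreasing slope, with ties broken arbitrarily, gives a shuffle of least area.
\end{lemma}
\begin{proof}
Give each letter the slope of its block as its \emph{value}. The \emph{excess} of a prefix of $\alpha_i$ is its $\delta$ minus the sum of its values. This is its distance above the hull, so it is nonnegative, and it is zero between blocks.

In a shuffle, the height of a letter has three parts: the sum of all values so far, the current excess of its own sequence, and the current excesses of the other sequences. The total of the first parts is least when the values are nondecreasing. The total of the second parts is the same for all shuffles. The third parts are nonnegative, and they vanish when blocks are kept contiguous.\qed
\end{proof}

For a node $x$, the letters of $S_x$ divide a word into $2|S_x|+1$ possibly empty \emph{gaps}. Call a set $\tbl$ of words on $U_x\cup S_x$ \emph{representative at $x$} if for every optimal word $w$ there is an optimal word $w'$ with
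\[
w'|_{O_x\cup S_x}=w|_{O_x\cup S_x}\qquad\text{and}\qquad w'|_{U_x\cup S_x}\in\tbl.
\]
A word may have on the order of $\kappa H$ blocks in its gaps. Recording their lengths would give only a quasi-polynomial algorithm, so we record heights instead.

\begin{lemma}\label{lem:prune}
Given a representative set $\tbl$ at $x$, a representative subset of size $2^{O(\kappa H)}$ can be computed in time $|\tbl|\,2^{O(\kappa H)}n^{O(1)}$.
\end{lemma}
\begin{proof}
A \emph{valley} is a sequence of at most $2H+2$ numbers from $\{0,\dots,H\}$ that is first nonincreasing and then nondecreasing. Each of the two parts has at most $\binom{3H+3}{H+1}$ possibilities, so there are $2^{O(H)}$ valleys.

Discard the words of $\tbl$ that exceed height $H$. Let $u$ be a remaining word, and let $\varphi_1,\dots,\varphi_r$ be the blocks of all its gaps, in order. A gap has at most $H$ blocks of negative slope, one of slope zero and $H$ of positive slope. So the heights of $u$ at the start of the gap and at the ends of its blocks form a valley. The \emph{signature} of $u$ consists of $u|_{S_x}$ and these valleys.

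A \emph{context} for this signature is a vector $(c_1,\dots,c_r)$ whose entries for each gap form a valley. For every signature and context, keep one word of that signature which minimizes
\begin{equation}\label{eq:score}
\area(u)+\sum_{i=1}^r c_i|\varphi_i|.
\end{equation}
At most $(2\kappa)!\,2^{O(\kappa H)}=2^{O(\kappa H)}$ words are kept, within the stated time.

Let $w$ be optimal. Since $\tbl$ is representative, we may assume that $u=w|_{U_x\cup S_x}$ is in $\tbl$. In each gap of $w$, apply Lemma~\ref{lem:merge} to the letters of $U_x$ and those of $O_x$. No edge joins these sets, so the result is again an optimal word, with the same two restrictions. Call it $w$ from now on. By Theorem~\ref{thm:height} its height is at most $H$, so $u$ was not discarded.

Each $\varphi_i$ is now contiguous in $w$. Let $c_i$ be the value of $h_{O_x}$ along it. Within a gap, these values are read in order at boundaries of blocks of $O_x$, so they form a valley. Let $u'$ be the word kept for the signature of $u$ and this context. Replace each $\varphi_i$ in $w$ by the $i$-th block of $u'$.

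The result $w'$ restricts to $u'$ on $U_x\cup S_x$ and agrees with $w$ on $O_x\cup S_x$. Every edge lies inside one of these two sets, so $w'$ is a word. Corresponding blocks have equal $\delta$, so the letters of $O_x$ keep their heights. The heights of the other letters add up to \eqref{eq:score} plus the values of $h_{O_x}$ at the letters of $S_x$, and those values are unchanged. Hence $\area(w')\le\area(w)$, and $w'$ is optimal.\qed
\end{proof}

\begin{theorem}\label{thm:xp}
An interval completion with the fewest edges of an $n$-vertex graph of treewidth $k\ge1$ can be computed in time $n^{O(k^2)}$.
\end{theorem}
\begin{proof}
We compute a representative set $\tbl_x$ at each node from the leaves upwards, and prune it by Lemma~\ref{lem:prune}. At a leaf, take the empty word. At a forget node, take the set of the child. At a node that introduces $v$, insert $v^+$ and $v^-$ into each word of the child's set in all $O(n^2)$ ways that give a word. These sets are representative directly by the definition.

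Let $x$ join $y$ and $z$. For all $u\in\tbl_y$ and $u'\in\tbl_z$ that agree on $S_x$, form one word by merging corresponding gaps as in Lemma~\ref{lem:merge}, with ties broken in favour of $u$.

To see that this set is representative, take an optimal word. Use the property of $\tbl_y$ and then that of $\tbl_z$. The second replacement leaves the restriction to $U_y\cup S_x$ unchanged, and neither changes the restriction to $O_x\cup S_x$. Now apply Lemma~\ref{lem:merge} in every gap to the letters of $U_y$, $U_z$ and $O_x$, breaking ties in this order. These sets are pairwise nonadjacent, so the result is an optimal word. Its restriction to $U_x\cup S_x$ is one of the words we formed.

The set at the root contains an optimal word. The total time is $2^{O(\kappa H)}n^{O(1)}=n^{O(k^2)}$.\qed
\end{proof}

\section{Counting along the line}
Both lower bounds start from the following problem, which we call \textsc{Agreement}. There are $q$ disjoint \emph{groups}, each with $N=2^d$ \emph{options}, where $d\ge1$. There are also $L\le2qd$ \emph{checks}. A check names a first and a second group, which are distinct, and assigns a bit to every option of these two groups. The task is to choose one option from each group so that, in every check, the two chosen options have the same bit.

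\begin{lemma}\label{lem:agree}
\textsc{Agreement} is W[1]-hard parameterized by $q$. Under ETH it has no $f(q)N^{o(q)}$ algorithm.
\end{lemma}
\begin{proof}
In both reductions, an empty group means that the answer is no, and other groups are filled up to $N$ options by duplication.

Take an instance of the W[1]-hard Multicoloured Clique problem \cite{CFK} with $c$ colours and $n\ge2$ vertices. Name the vertices by strings of $\lceil\log n\rceil$ bits. Make a group of vertices for each colour and a group of edges for each unordered pair of colours. For each ordered pair $(i,j)$ of distinct colours and each bit position, add a check. It compares that bit of the vertex chosen for $i$ with that bit of the colour-$i$ end of the edge chosen for $\{i,j\}$. Solutions correspond to multicoloured cliques. With $q=c+\binom c2$ and $d=2\lceil\log n\rceil$ we have $L\le2qd$.

For the second claim, divide the $m$ clauses of a 3-CNF formula into $q$ groups of at most $\lceil m/q\rceil$ clauses. The options of a group are the assignments to its variables that satisfy its clauses, so $d=3\lceil m/q\rceil$ suffices. For each variable, list the groups that mention it and add a check on its value between consecutive ones. Then $L\le3m\le qd$. Taking $q$ to be a large constant, an $f(q)N^{o(q)}$ algorithm would decide satisfiability in time $O(2^{\varepsilon m})$ for any $\varepsilon>0$. This contradicts ETH \cite{IPZ}.\qed
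\end{proof}

We describe our graphs in a compressed form.

\begin{definition}
A \emph{pattern} is a graph $P$ with a positive integer \emph{multiplicity} $m(v)$ on each vertex, in which some vertices are declared \emph{heavy}. A \emph{layout} gives each vertex an interval $I_v$, possibly a single point, so that adjacent vertices get intersecting intervals. It also gives the heavy vertices distinct \emph{sites} $x_v\in I_v$. A vertex \emph{covers} the points of its interval. The \emph{load} $\ld(v)$ of a heavy vertex is the total multiplicity of the other vertices that cover $x_v$.
\end{definition}

Given a graph $R_v$ for each heavy $v$, we build a graph $G(P,R)$. Replace each vertex $v$ by a clique $C_v$ of size $m(v)$. Join $C_u$ completely to $C_v$ for each edge $uv$, and join $R_v$ completely to $C_v$ for each heavy $v$.

\begin{lemma}\label{lem:pattern}
\begin{enumerate}
\item If $\theta(G(P,R))\le\Omega$, then some layout has $\ld(v)+m(v)+\theta(R_v)\le\Omega$ for all heavy $v$. The converse holds if the layout also covers each point with total multiplicity at most $\Omega$.
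\item Give each heavy $v$ a positive integer weight $p(v)$. Let $D=(\sum_v m(v))^2$, and let $R_v$ be an independent set of size $Dp(v)$. For an integer $\beta$, some layout has \emph{cost} $\sum_v p(v)\ld(v)\le\beta$ if and only if the profile of $G(P,R)$ is less than $D(\beta+1+\sum_v p(v)m(v))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a model of a completion with distinct endpoints, and let $I_v$ be the intersection of the intervals of $C_v$. By the Helly property, each $I_v$ has positive length, and $I_u$ meets $I_v$ for each edge $uv$.

For (1), the completion has a clique of size $\theta(R_v)$ inside $R_v$. Its intervals share a segment of positive length with $I_v$. Choose $x_v$ in this segment. For (2), choose $x_v\in I_v$ with least load, which is again possible on a segment of positive length. Every vertex of $R_v$ meets $I_v$, so it has at least $\ld(v)+m(v)$ neighbours in the cliques $C_u$. In both cases the sites can be chosen distinct, and the claimed bound on the layout follows.

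Conversely, given a layout, assign $I_v$ to every vertex of $C_v$. Stretch each site $x_v$ into a short segment and place there a model of a completion of $R_v$ with clique number $\theta(R_v)$. This proves (1). In (2), each vertex of $R_v$ gets exactly $\ld(v)+m(v)$ neighbours, and fewer than $D$ other edges are present.\qed
\end{proof}

Both of our patterns contain a \emph{hub} $Y$, which is not heavy, and a heavy \emph{wall} $W$ adjacent only to $Y$. They have the same multiplicity $y$, and $P-W$ is connected. The constraints will force $\ld(W)=0$. All other intervals then lie on one side of $x_W$, say to its right. We put the origin at the right end of $I_Y$. A site is \emph{left} if it is at most $0$, and \emph{right} otherwise. On each side, \emph{outer} means farther from $0$. We have two immediate facts.
\begin{description}
\item[(F1)] Every left site other than $x_W$ receives load at least $y$ from $W$ and $Y$.
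\item[(F2)] A neighbour $v$ of $Y$ with a right site covers $[0,x_v]$.
\end{description}
A \emph{couple attached to} a vertex $z$ consists of two adjacent heavy vertices of multiplicity $1$, called \emph{teeth}, each adjacent to $z$ and to $Y$. To \emph{pack} couples into a segment is to give them disjoint subsegments. The two teeth of a couple take the two halves of its subsegment and have their sites at its two ends. No packed tooth covers the site of another.

\section{Hardness of pathwidth}
\begin{theorem}\label{thm:pw}
Computing pathwidth is W[1]-hard parameterized by the treewidth $k$. Under ETH it has no $f(k)n^{o(k)}$ algorithm.
\end{theorem}

We reduce from \textsc{Agreement}. Each group becomes a binary tree. Bounds on the loads will pull one root-to-leaf path of each tree to the right of the origin. The teeth of the $q$ chosen leaves must then nest around the origin, where the loads compare their bits.

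Let $y=4q$ and $T=qd+L$. Each heavy vertex gets a \emph{capacity}, and a layout is \emph{feasible} if no load exceeds its capacity.
\begin{itemize}
\item The wall has capacity $0$.
\item For each $g\in[q]$ there is a complete binary tree of depth $d$ whose leaves are the options of group $g$. Its nodes are heavy, have multiplicity $4$ and are adjacent to $Y$. The root belongs to \emph{step} $0$ and has capacity $4(g-1)$. A node at depth $i\ge1$ belongs to step $t=(g-1)d+i$ and has capacity $4(q+t-1)$.
\item For the $j$-th check, two couples are attached to each option of its two groups. In the first group they have \emph{ranks} $1,4$ if the bit is $0$ and ranks $2,3$ if it is $1$. In the second group these two cases are exchanged. The teeth belong to step $t=qd+j$. Those of rank $\rho$ have capacity $4(q+t-1)+\rho-1$.
\end{itemize}

\begin{lemma}\label{lem:pwyes}
If the instance has a solution, there is a feasible layout that covers each point with total multiplicity at most $\Omega=8(q+T)$.
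\end{lemma}
\begin{proof}
Let $I_Y=[-T-1,0]$ and $I_W=[-T-2,-T-1]$, with $x_W=-T-2$. The root of tree $g$ gets $[0,T+1+q-g]$, with its site at the right end.

Put $z_t=T+1-t$. In a step $1\le t\le qd$, the node on the path to the chosen option gets $[0,z_t]$ and site $z_t$. Its sibling gets $[-z_t-\frac12,0]$ and site $-z_t$. In a later step $t$, the four couples of the chosen options have ranks $1,2,3,4$. The teeth of rank $\rho$ get $[-z_t+\frac{\rho}{10},0]$ and $[0,z_t-\frac{\rho}{10}]$, with sites at the outer ends. Every site placed so far has load equal to its capacity.

Place the descendants of the sibling of step $t$ inside $(-z_t-\frac12,-z_t)$, which is covered with multiplicity $4(q+t)$. Children get disjoint intervals inside that of their parent, avoiding its site. A descendant of step $t'$ then has load $4(q+t'-1)$. Pack the couples of each unchosen leaf into its interval within this region, avoiding its site. Their loads are at most $4(q+qd)$, which is within capacity. The total multiplicity is largest at $0$, where it is $8q+8T$.\qed
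\end{proof}

\begin{lemma}\label{lem:pwno}
If there is a feasible layout, the instance has a solution.
\end{lemma}
\begin{proof}
We show that after each step $t=0,\dots,T$ there are points $l\le0<r$, one \emph{active} node in each tree, and a set $F$ of tree nodes and teeth that are not active, with the following properties.
\begin{enumerate}
\item The active nodes and the members of $F$ belong to steps at most $t$, and each active node is as deep as this allows. The sites of active nodes are at least $r$.
\item $F$ covers each point of $(l,r)$ with total multiplicity at least $4t$.
\item No active node covers $l$, and no vertex of a later step covers $l$ or $r$.
\end{enumerate}

\emph{Base case.} The roots are active and $F$ is empty. Their capacities are below $y$, so their sites are right by (F1). Let $r$ be the innermost of these sites. By (F2) it receives load $4(q-1)$ from the other roots, so no further vertex covers it. Let $l=x_W$.

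\emph{Induction step.} Assume the properties after step $t-1$. Call a vertex of step $t$ \emph{current} if it is adjacent to an active node. The active intervals lie to the right of $l$, and $I_Y$ lies to the left of $r$. A current vertex meets $I_Y$ and an active interval, and covers neither $l$ nor $r$. So its interval lies in $(l,r)$.

Its site receives load $4(t-1)$ from $F$. It receives a further $4q$, from $W$ and $Y$ if it is left and from the active nodes if it is right. Its capacity exceeds this \emph{base load} $4(q+t-1)$ by at most $3$. Hence no active node covers a left current site, and all active intervals lie to the right of such a site. Together with (F2), this shows that of two current vertices with sites on the same side, the outer one covers the site of the inner one.

If $t\le qd$, the current vertices are the two children of one active node. Their capacities equal the base load, so one site is left and one is right. These become $l$ and $r$. The right child becomes active in place of its parent. Add the parent and the left child to $F$. They are adjacent, so together they cover $(l,r)$.

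If $t>qd$, all active nodes are leaves, and there are eight current teeth. A tooth of rank $\rho$ must be among the $\rho$ outermost of them on its side. So at most $2\rho$ teeth have rank at most $\rho$. If the two active options of this check had different bits, the couples would have ranks $1,1,4,4$ or $2,2,3,3$, violating the bound for $\rho=1$ or $\rho=3$. Hence the bits agree, and the ranks are $1,2,3,4$. By induction on $\rho$, the teeth of rank $\rho$ are the $\rho$-th outermost on the two sides. Let $l,r$ be the sites of rank $4$, and add the eight teeth to $F$. Each of the four couples covers $(l,r)$.

In both cases, the loads we have counted at the new $l$ and $r$ equal the capacities. They involve no vertex of a later step, and at $l$ no active node. This gives property 3 and completes the induction. The active leaves pass every check.\qed
\end{proof}

It remains to enforce the capacities with graphs of small treewidth and polynomial size.

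\begin{lemma}\label{lem:tower}
For $1\le j\le32qd$, one can construct a graph $R$ with $\theta(R)=j$, treewidth at most $3q$ and $qN^{O(1)}$ vertices.
\end{lemma}
\begin{proof}
Write $j=qa+r$ with $0\le r<q$. The complete ternary tree with $a\ge1$ levels has pathwidth $a-1$ \cite{EST}, so it has $\theta=a$. For $a=0$ take the empty graph. Replace each vertex by a clique of size $q$. This multiplies $\theta$ by $q$, because the intervals of each clique can be replaced by their intersection. Then add $r$ universal vertices, which adds $r$ to $\theta$. The treewidth is at most $3q$, and there are at most $q3^{32d}+q$ vertices.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pw}]
We have $\Omega\le32qd$. For each heavy $v$ of capacity $c$, take $R_v$ from Lemma~\ref{lem:tower} with $\theta(R_v)=\Omega-m(v)-c\ge1$. By Lemmas~\ref{lem:pattern}(1), \ref{lem:pwyes} and~\ref{lem:pwno}, the instance has a solution if and only if $G(P,R)$ has pathwidth at most $\Omega-1$.

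The pattern has treewidth at most $3$, since $P-Y$ is a forest with triangles attached at single vertices. Multiplicities are at most $4q$. Each $R_v$ has treewidth at most $3q$ and is attached to one clique. So $G(P,R)$ has treewidth $O(q)$, and it is built in time $(qN)^{O(1)}$. Both claims follow from Lemma~\ref{lem:agree}.\qed
\end{proof}

\section{Hardness of profile}
\begin{theorem}\label{thm:prof}
Computing the profile is W[1]-hard parameterized by treedepth.
\end{theorem}

We now have one bound on a weighted sum of loads in place of separate capacities. We divide the checks into batches, turn each batch into a counting target, and give each batch its own order of magnitude.

Take an instance of \textsc{Agreement}, where we may assume $L\ge1$. For a positive integer $s$ to be fixed later, divide the checks into $\ell=\lceil L/s\rceil$ batches of exactly $s$ checks, repeating a check if necessary. Put $b=q(s+1)$ and $K=b^3$.

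\begin{lemma}\label{lem:sets}
One can compute sets $J_j(o)\subseteq[K]$, for all batches $j$ and options $o$, such that
\begin{enumerate}
\item $\sum_{i\in J_j(o)}i^e=\frac1q\sum_{i\in[K]}i^e$ for $e=0,1,2$, and
\item $q$ options form a solution if and only if their sets $J_j$ partition $[K]$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a batch. Create elements $(c,0)$ and $(c,1)$ for each of its checks $c$. An option with bit $a$ takes $(c,a)$ if it is in the first group of $c$, and $(c,1-a)$ if it is in the second. Give each group private elements, taken by all its options, so that every option takes exactly $s+1$ elements. There are $b$ elements in all, and every group has a private one. So $q$ options partition the elements exactly when they come from different groups and pass the checks of the batch.

We equalize the power sums by Prouhet's construction \cite{Wri}. Identify the elements with the residues modulo $b$. Replace a residue $z$ by the class of all numbers $1+a_0+a_1b+a_2b^2$ with $0\le a_0,a_1,a_2<b$ and $a_0+a_1+a_2\equiv z$. The classes partition $[K]$. Within a class, any two of the digits take each pair of values exactly once. Hence all classes have the same sum of $e$-th powers for $e\le2$. Each option takes $b/q$ classes.\qed
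\end{proof}

Put $M=K^3$, $Q=9K^3$ and $y=2qM$. Besides the hub and the wall, the pattern has the following for each of the $qN$ options $o$.
\begin{itemize}
\item A path on three vertices of multiplicity $M$. Its two \emph{ends} are heavy, have weight $\Lambda$ and are adjacent to $Y$. Its middle vertex $Z_o$ is not heavy.
\item For each $j\in[\ell]$ and $i\in J_j(o)$, a couple of \emph{scale} $j$ attached to $Z_o$. Both teeth have weight $iQ^j$.
\end{itemize}
By Lemma~\ref{lem:sets}(1), the teeth of every option have the same total weight $\Pi$. Let $\nu$ be the sum of $2\min(a,a')$ over all unordered pairs of distinct members of $\{iQ^j: i\in[K],\,j\in[\ell]\}$. Define
\begin{align*}
\beta_0&=yqN\Pi+M(qN-q)\Pi+\nu, & \Lambda&=\beta_0+1,\\
\gamma&=y(2qN-2q)+M\tbinom{2q}{2}, & \beta&=\Lambda\gamma+\beta_0 .
\end{align*}
The wall has weight $\beta+1$.

\begin{lemma}\label{lem:profyes}
If the instance has a solution, there is a layout of cost $\beta$.
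\end{lemma}
\begin{proof}
Let $I_Y$ be a long interval ending at $0$. Let $I_W$ extend to the left from its left end, with $x_W$ outside $I_Y$.

Give the unchosen options disjoint segments in the interior of $I_Y$, to the left of $-1$. In each, the path occupies the three thirds, with its two sites at the extremities, and the couples are packed into the interior of the middle third. These ends have load $y$ and these teeth have load $y+M$.

The ends of the chosen options get $[0,1],\dots,[0,2q]$, with sites at the right endpoints. Their loads add up to $M\binom{2q}{2}$. The chosen middle vertices get the point $0$. For a small $\varepsilon>0$, a chosen couple of weight $a$ gets $[-\varepsilon a,0]$ and $[0,\varepsilon a]$, with sites at the outer endpoints. Each of its teeth has load $y$ plus the number of heavier chosen couples. The chosen couples have each weight $iQ^j$ exactly once, so the total cost is $\beta$.\qed
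\end{proof}

For the converse, fix a layout of cost at most $\beta$. Then $\ld(W)=0$, so (F1) and (F2) apply. Call an option \emph{chosen} if both its ends have right sites, and call its path, couples and teeth chosen too. A chosen tooth is \emph{bad} if its site is left and is covered by a vertex of a chosen path. Let
\[
\Phi=M\sum_{u\text{ bad}}p(u)+\sum_{u\text{ a chosen tooth}}p(u)\cdot\bigl|\{\text{chosen teeth } v\ne u \text{ covering } x_u\}\bigr| .
\]

\begin{lemma}\label{lem:select}
Exactly $q$ options are chosen, and $\Phi\le\nu$.
\end{lemma}
\begin{proof}
Suppose $2q+z$ ends have right sites. By (F1) and (F2), the loads of the ends add up to at least
\[
y(2qN-2q-z)+M\binom{2q+z}{2}=\gamma+M\,\frac{z(z-1)}2 .
\]
They add up to at most $\gamma$, since $\Lambda>\beta_0$. So $z\in\{0,1\}$, and the ends have no load beyond what we counted. Apart from the end itself, the left site of an end is covered only by $W$ or $Y$, and the right site of an end only by ends with right sites.

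At most one option has one left and one right end site. Indeed, if two did, the path with the outer left site would cover the left site of the other. Hence exactly $q$ options are chosen.

A tooth meets $I_Y$ and covers no site of an end. So if its site is right, it is covered by all $2q$ chosen ends. Thus every tooth receives load $y$, from the chosen ends if its site is right and from $W$ and $Y$ if it is left.

Let $o$ be unchosen, with end sites $x<x'$, so that $x$ is left. The vertex $Z_o$ covers neither site. If its interval lay to the left of $x$ or to the right of $x'$, one end of $o$ would cover the site of the other, which we have excluded. So $Z_o$ lies between $x$ and $x'$, and so do its teeth. The path of $o$ covers $[x,x']$, so these teeth receive a further load $M$.

The loads counted so far cost $\beta-\nu$, and none of them is counted in $\Phi$.\qed
\end{proof}

\begin{lemma}\label{lem:profno}
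The chosen options form a solution.
\end{lemma}
\begin{proof}
All teeth in this proof are chosen. We first observe:
\begin{quote}
$(*)$ If a tooth $u$ is not bad, then $x_u$ is covered by every tooth whose site is farther out on the same side.
\end{quote}
On the right this is (F2). On the left, the chosen paths contain right sites and avoid $x_u$. So they lie to the right of $x_u$, and every tooth meets one of them.

By Lemma~\ref{lem:sets}(1), each scale $j$ has $K$ couples, with weights $w_1Q^j\le\dots\le w_KQ^j$ such that
\begin{equation}\label{eq:moments}
\sum_i w_i=\sum_i i\qquad\text{and}\qquad\sum_i w_i^2=\sum_i i^2 .
\end{equation}
Call the scale \emph{clean} if $w_i=i$ for all $i$, none of its teeth is bad, and each of its couples has a left and a right site. If all scales are clean, Lemma~\ref{lem:sets}(2) finishes the proof. Otherwise let $j$ be the largest scale that is not clean. We compare $\Phi$ with $\nu$ in three parts.

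\emph{Pairs involving a scale above $j$.} Take a couple of a clean scale, with sites $x<x'$, and a tooth $u$ of another couple. If $x_u$ lies between $x$ and $x'$, the couple covers it. Otherwise $u$ covers $x$ or $x'$ by $(*)$. So the two couples contribute to $\Phi$ at least twice the smaller of their weights. For different scales the smaller weight is that of the lower scale, and \eqref{eq:moments} fixes the total weight of each scale. Hence these pairs contribute to $\Phi$ at least as much as the corresponding pairs contribute to $\nu$.

\emph{Scale $j$ alone.} Its share of $\nu$ is $\sigma Q^j$, where $\sigma=2\sum_i(K-i)i=(K^3-K)/3$. We claim that its share of $\Phi$ is at least $(\sigma+1)Q^j$. A bad tooth already contributes $MQ^j\ge(\sigma+1)Q^j$, so assume the scale has none.

For $\tau\in[K]$, let $c_\tau$ be the number of $i$ with $w_i\ge\tau$. Let these couples have $c_\tau+z_\tau$ left sites and $c_\tau-z_\tau$ right sites. By $(*)$, two teeth on the same side contribute at least the smaller weight. So the share of $\Phi$, divided by $Q^j$, is at least
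\begin{align*}
\sum_\tau\left[\binom{c_\tau+z_\tau}{2}+\binom{c_\tau-z_\tau}{2}\right]
&=\sum_\tau c_\tau(c_\tau-1)+\sum_\tau z_\tau^2
=2\sum_i(K-i)w_i+\sum_\tau z_\tau^2\\
&=\sigma+\sum_i(w_i-i)^2+\sum_\tau z_\tau^2 ,
\end{align*}
where the last equality uses \eqref{eq:moments}. If both sums of squares vanished, we would have $w_i=i$ for all $i$ and exactly one left site of each weight, so the scale would be clean. This proves the claim.

\emph{The remaining pairs.} These have both scales at most $j$ and lower scale $j-i$ for some $i\ge1$. For each $i$ there are at most $(i+1)K^2$ of them, so their share of $\nu$ is at most
\[
\sum_{i\ge1}(i+1)K^2\cdot2KQ^{j-i}\le2K^3Q^j\sum_{i\ge1}(2/Q)^i\le8K^3Q^{j-1}<Q^j .
\]
Adding the three parts gives $\Phi>\nu$, contrary to Lemma~\ref{lem:select}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:prof}]
Lemmas~\ref{lem:pattern}(2), \ref{lem:profyes} and~\ref{lem:profno} give a correct reduction for every $s$. Take the least $s$ with $Q^{2q}\le2^s$. It exists and depends only on $q$, since $Q=9(q(s+1))^9$. Then $Q^\ell\le Q\cdot Q^{2qd/s}\le QN$. So all weights, and the size of $G(P,R)$, are at most $f(q)N^{O(1)}$ for a computable $f$.

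Delete the cliques of $W$ and $Y$. In the component of each option, delete the three cliques of its path. What remains consists of isolated vertices and of couples with pendant vertices. So the treedepth is at most $2y+3M+3$, which depends only on $q$.\qed
\end{proof}

The same construction shows that Theorem~\ref{thm:xp} does not extend to clique-width.

\begin{corollary}
Computing the profile is NP-hard on a class of bounded clique-width.
\end{corollary}
\begin{proof}
Use the reduction from 3-CNF formulas in Lemma~\ref{lem:agree} with one clause per group, so that $N=8$. Take $s=L$, so that $\ell=1$. Then $G(P,R)$ has polynomial size. It arises from a graph of treedepth at most $8$ by substituting cliques for vertices. Bounded treewidth implies bounded clique-width, and substituting cliques preserves any bound of at least $2$ \cite{CO}.\qed
\end{proof}

\section{Conclusions and Future Work}
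With treewidth as the parameter, both forms of interval completion are in XP and are W[1]-hard. The algorithm and the lower bounds have the same cause. Optimal completions have logarithmic height, so only polynomially many height sequences can be seen across a bag. But these sequences are enough to carry the name of a vertex between parts of the graph that share only a small clique.

The exact exponent remains open. For pathwidth, ETH excludes $o(k)$. For profile we have the upper bound $O(k^2)$, and our reduction increases the parameter too much to come close to it. It would also be interesting to know whether profile has a $(1+\varepsilon)$-approximation in time $f(k,\varepsilon)n^{O(1)}$, since the instances behind Theorem~\ref{thm:prof} depend on very small relative differences in cost.

\end{document}
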